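\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\ED}{\mathrm{ED}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lc}{lc}

\title[Equivalence of embeddings into algebraic groups]{Equivalence of embeddings into linear algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

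\begin{document}
\begin{abstract}
We extend the Kaliman--Nori--Srinivas theorem on the equivalence of closed embeddings from affine space to linear algebraic groups without characters. The dimension bound is unchanged for groups that are not semisimple, and loses the rank for semisimple groups. We also show that embeddings of the line into a flexible variety need not be equivalent, in any dimension. This answers a question of Feller and van Santen.
\end{abstract}

\maketitle

\section{Introduction}

The extension problem asks when two closed embeddings of an affine variety $Z$ into an affine variety $X$ differ by an automorphism of $X$. It goes back to the theorem of Abhyankar--Moh \cite{AM} and Suzuki \cite{Suz} on lines in the plane. After work of Jelonek \cite{Jel}, the answer for $X=\CC^n$ in large codimension was given by Kaliman \cite{Ka91} and by Nori and Srinivas \cite{Sri}, in terms of the following number.

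\begin{definition}
For an affine variety $Z$ with Zariski tangent bundle $TZ$, let
\[
\ED(Z):=\max(2\dim Z+1,\ \dim TZ).
\]
For smooth $Z$ this equals $2\dim Z+1$.
\end{definition}

Their theorem says that any two closed embeddings $Z\to\CC^n$ differ by an automorphism if $\ED(Z)<n$.

The next natural targets are the connected linear algebraic groups without non-trivial characters, which we call \emph{characterless}. The existence of embeddings into such groups is studied in \cite{FvS23,Ka22}. About uniqueness much less is known. Van Santen \cite{Sta} proved it for lines in $\SL_m$, $m\geq3$, and Feller and van Santen \cite{FvS19} for lines in all characterless groups of dimension at least $4$. Kaliman and Udumyan \cite{KU} extended this to infinitesimal neighborhoods of lines. Kaliman \cite{Ka20} treated subvarieties of affine quadrics, and copies of $\CC^k$ in $\SL_m$ with $k$ bounded by a linear function of $m$. To our knowledge there has been no result for arbitrary $Z$ and arbitrary groups.

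\bigskip

Our main result is Theorem~\ref{thmmain}. Let $G$ be characterless and $\ED(Z)<\dim G$. If $G$ is semisimple, assume also that
\[
2\dim Z+2\leq\dim G-\rank G,
\]
and exclude surfaces in groups of type $A_2$. Then two closed embeddings $Z\to G$ that differ by an element of the elementary subgroup of $G(\CC[Z])$ differ by an automorphism of the variety $G$. For smooth $Z$ and groups without simple factors of rank one, this yields a complete classification: closed embeddings up to special automorphisms correspond bijectively to algebraic homotopy classes of morphisms, see Corollary~\ref{corclass}. For instance, $\CC^k$ has only one embedding into $\SL_m$, $m\geq4$, for every $k<m(m-1)/2$.

\bigskip

Characterless groups are examples of flexible varieties. Feller and van Santen \cite[Introduction]{FvS19} exhibited flexible surfaces that contain inequivalent lines, and asked whether a smooth flexible affine variety of higher dimension admits at most one embedding of $\CC$ up to automorphisms. Kaliman \cite{Ka21} confirmed this for a class of toric varieties. In Section~\ref{secexample} we show that the answer is negative in every dimension $\geq3$.

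\section{Flexibility and general position}
\label{secflex}

We work over $\CC$. Varieties are irreducible unless stated otherwise. Throughout, $Z\subset\CC^\nu$ is a closed subvariety of dimension $d$, and $R=\CC[Z]$. An \emph{immersion} is a morphism that is injective on Zariski tangent spaces. A morphism of affine varieties is a closed embedding if and only if it is a proper injective immersion.

In an algebraic family of morphisms, each of the properties ``proper'', ``injective immersion'' and ``closed embedding'' defines a constructible set of parameters \cite[9.6.1]{EGA}. Such a property therefore holds for general parameters once it holds on a Zariski dense set. We will use this to choose general parameters one after another, in any convenient order.

The notion of flexibility and the use of shears for general position arguments are due to Arzhantsev et al.\ \cite{AFKKZ}. They were adapted to embedding problems by Kaliman \cite{Ka20}. This section gives the variants that we need.

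\begin{definition}
The group $\SAut(X)$ of \emph{special automorphisms} of an affine variety $X$ is generated by the algebraic $\CC^+$-actions on $X$. A smooth affine variety is \emph{flexible} if $\SAut(X)$ acts transitively on it. Two closed embeddings $f,f'\colon Z\to X$ are \emph{equivalent}, written $f\sim f'$, if $f'=\varphi\circ f$ for some $\varphi\in\SAut(X)$.
\end{definition}

Let $G$ be characterless with Lie algebra $\fg$. An element $\xi\in\fg$ is \emph{nilpotent} if $U_\xi=\exp(\CC\xi)$ is a unipotent algebraic subgroup. The nilpotent elements form an irreducible cone that spans $\fg$.

\begin{definition}
For a commutative $\CC$-algebra $A$, the \emph{elementary subgroup} $E_G(A)\subset G(A)$ is generated by the elements $\exp(a\xi)$ with $a\in A$ and $\xi\in\fg$ nilpotent. An \emph{elementary path} is an element of $E_G(\CC[t])$, viewed as a morphism $\CC\to G$.
\end{definition}

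For semisimple $G$ this is the usual subgroup generated by the root subgroups, because every nilpotent element is conjugate into the span of the positive root vectors. In general let $L$ be the quotient of $G$ by its unipotent radical. It is semisimple, and $E_G(A)$ is the preimage of $E_L(A)$. By the Levi decomposition, $G$ is isomorphic as a variety over $L$ to $L\times V$, where $V$ is a vector group. Our results concern only this variety over $L$. So we assume from now on that every characterless group is a direct product $L\times V$.

If $q\in\CC[G]$ is invariant under left multiplication by $U_\xi$, then the \emph{left shear} $x\mapsto\exp(tq(x)\xi)x$ is a $\CC^+$-action on $G$. Right shears are defined in the same way.

\begin{lemma}
\label{lemshear}
Let $\rho\colon G\to\CC^k$ be invariant under left (respectively right) multiplication by $U_\xi$. Let $f\colon Z\to G$ be such that $\rho\circ f$ is a closed embedding. Then for every $a\in R$ the morphisms $f$ and $\exp(a\xi)f$ (respectively $f\exp(a\xi)$) are equivalent closed embeddings.
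\end{lemma}

\begin{proof}
Clearly $f$ is a closed embedding. Write $a=Q\circ\rho\circ f$ with a polynomial $Q$, and apply the shear given by $q=Q\circ\rho$.
\end{proof}

\begin{definition}
Let $X$ be smooth of dimension $n$. An algebraic family of morphisms $f_s\colon Z\to X$, parametrized by an affine space $S$, is \emph{mobile} if for all $z\neq z'$ in $Z$ and all $0\neq\zeta\in T_zZ$ the maps
\[
S\to X\times X,\ s\mapsto(f_s(z),f_s(z')),\qquad S\to TX,\ s\mapsto df_s(\zeta)
\]
are submersions outside closed subsets of codimension $\geq n$.
\end{definition}

\begin{lemma}
\label{lemgp}
Let $(f_s)$ be mobile. Let $\Psi\colon Z\times X\to Q$ be a morphism to a smooth variety such that each $\Psi(z,\cdot)$ is a submersion. If $\ED(Z)\leq\dim Q$, then $z\mapsto\Psi(z,f_s(z))$ is an injective immersion for general $s$.
\end{lemma}

\begin{proof}
Let $c=\dim Q\leq n$. For $z\neq z'$ the equation $\Psi(z,x)=\Psi(z',x')$ defines a set of codimension $\geq c$ in $X\times X$. By mobility its preimage in $S$ has codimension $\geq c$. Hence the triples $(s,z,z')$ that violate injectivity form a set of dimension at most $\dim S-c+2d<\dim S$.

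Similarly, for $\zeta\neq0$ the equation $d\Psi(\zeta,\eta)=0$ defines a set of codimension $\geq c$ in $TX$. Hence the pairs $(s,\zeta)$ that violate the immersion property form a set of dimension at most $\dim S-c+\dim TZ\leq\dim S$. This set is stable under scaling $\zeta$, so it does not dominate $S$.
\end{proof}

\begin{lemma}
\label{lemblocks}
Let $\varphi^1_t,\dots,\varphi^M_t$, $t\in\CC$, be algebraic families of automorphisms of a smooth variety $O$ with $\varphi^l_0=\mathrm{id}$. Suppose that the list consists of $c$ consecutive blocks, and that the velocity fields at $t=0$ of each block span $TO$ everywhere. Then for every $x\in O$ the map
\[
\CC^M\to O,\qquad (t_1,\dots,t_M)\mapsto\varphi^M_{t_M}\circ\dots\circ\varphi^1_{t_1}(x)
\]
is a submersion outside a closed subset of codimension $\geq c$.
\end{lemma}

\begin{proof}
Fix the variables of the first $j-1$ blocks. The map defined by the first $j$ blocks is then a submersion in the variables of the $j$-th block at the origin, hence outside a proper closed subset. If this holds at a given point for some $j$, then the full map is a submersion there, since the later blocks act by automorphisms. So each block imposes a further non-trivial condition on the critical points.
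\end{proof}

\begin{proposition}
\label{propmobile}
Let $G$ be characterless of dimension $n\geq2$.
\begin{enumerate}
\item There are an affine space $S$ and $\gamma\in E_G(\CC[S\times G])$ such that the maps $\psi_s(x)=\gamma(s,x)x$ lie in $\SAut(G)$, and the family $(\psi_s\circ f)_{s\in S}$ is mobile for every closed embedding $f\colon Z\to G$.
\item Let $M=n^2$, and let $w_1,\dots,w_M\colon\CC\to G$ be morphisms with $w_l(0)=1$ whose derivatives $w_l'(0)$ form $n$ consecutive bases of $\fg$. Let $P$ be the space of $M$-tuples $p=(p_1,\dots,p_M)$ of affine-linear functions on $\CC^\nu$. Then the family
\[
\big(h\cdot w_1(p_1)\cdots w_M(p_M)\big)_{p\in P}
\]
is mobile for every morphism $h\colon Z\to G$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Left shears act on $O_1=(G\times G)\setminus\mathrm{diagonal}$ and on $O_2=TG\setminus\text{zero section}$. We claim that their velocity fields span all tangent spaces of $O_1$ and $O_2$. Note that $U_\xi\backslash G$ is quasi-affine, so the invariants of $U_\xi$ separate its points and tangent vectors. Note also that the nilpotent elements outside any given line still span $\fg$.

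Let $(x,y)\in O_1$. For all nilpotent $\xi$ outside one line we have $y\notin U_\xi x$, so there is an invariant $q$ with $q(x)=1$ and $q(y)=0$. The shears given by $q$ and $1-q$ have velocities $(\xi x,0)$ and $(0,\xi y)$. Now let $(x,\eta)\in O_2$. The velocities of the shears with $q=1$ project onto $T_xG$. If $\eta\notin\CC\,\xi x$, then there is an invariant $q$ with $q(x)=0$ and $dq(\eta)=1$. The velocity of its shear is the vertical vector $\xi x$. This proves the claim.

By noetherianity finitely many shears suffice. Repeat this finite list $n$ times, let $\psi_s$ be the composition with independent times, and apply Lemma~\ref{lemblocks} to $O_1$ and $O_2$.

(2) Put $\theta(t,x)=xw_1(t_1)\cdots w_M(t_M)$. By Lemma~\ref{lemblocks} each $\theta(\cdot,x)$ is a submersion outside codimension $n$. The linear maps $p\mapsto(p(z),p(z'))$ and $p\mapsto(p(z),dp(\zeta))$ from $P$ to $\CC^M\times\CC^M$ are surjective. The first evaluation map of the family factors through the former as $(t,t')\mapsto(\theta(t,h(z)),\theta(t',h(z')))$. The second factors through the latter as $(t,t')\mapsto\partial_t\theta\cdot t'+\partial_x\theta\cdot dh(\zeta)$, which is a submersion wherever $\theta(\cdot,h(z))$ is one at $t$.
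\end{proof}

\section{Properness}
\label{secproper}

General position gives no control at infinity. We obtain it by showing that certain limits of a subvariety are stable under a large solvable group, and hence are empty. The model is Galligo's theorem that generic initial ideals are Borel-fixed \cite{Gal}. Kaliman \cite[Section~3]{Ka22} uses a related invariance argument, for commutative unipotent groups, to bound sets of non-properness.

We call a subset of an affine variety \emph{bounded} if it is relatively compact in the Euclidean topology. A morphism of affine varieties is proper if and only if every sequence with bounded image is bounded.

Let $F$ be a finite-dimensional $G$-module and $a\colon\CC\to G$ a morphism. For $0\neq v\in F$ we denote by $\lc_a(v)\neq0$ the leading coefficient of the polynomial $a(t)v$.

\begin{lemma}
\label{lemborel}
Let $G$ be characterless, let $B$ be a Borel subgroup, and let $\xi\in\mathrm{Lie}\,B$ be nilpotent. For every finite-dimensional $G$-module $F$ there is an elementary path $w$ with $w(0)=1$ and $w'(0)=\xi$ such that $\lc_w(v)$ is an eigenvector of $B$ for all $0\neq v\in F$.
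\end{lemma}

\begin{proof}
Let $a_1,a_2$ be elementary paths, and let $k$ exceed the degree of $a_2$ as a matrix on $F$. Comparing degrees, we see that
\begin{equation}
\label{eqcompose}
\lc_a=\lc_{a_2}\circ\lc_{a_1}\qquad\text{for}\qquad a(t)=a_2(t)\,a_1(t^k).
\end{equation}
So the maps $\lc_a$ are closed under composition.

Let $U$ be the unipotent radical of $B$. Choose normal subgroups $1=U_0\subset U_1\subset\dots\subset U$ with $\dim U_i=i$, and choose $\xi_i\in\mathrm{Lie}\,U_i\setminus\mathrm{Lie}\,U_{i-1}$. If $v$ is fixed by $U_{i-1}$, then so is the leading coefficient of $\exp(t\xi_i)v$. This coefficient is also killed by $\xi_i$, so it is fixed by $U_i$. Thus some composition of maps $\lc_a$ sends every $v\neq0$ to a $U$-fixed vector.

A $U$-fixed vector is a sum $\sum v_\mu$ of non-zero highest weight vectors for $L$ with distinct weights $\mu$. Let $\alpha$ be a simple root and $\sigma\colon\SL_2\to L$ the corresponding homomorphism. Put
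\[
a(t)=\sigma\begin{pmatrix}0&-1\\1&0\end{pmatrix}^{-1}\sigma\begin{pmatrix}1&0\\t&1\end{pmatrix}.
\]
Then $a(t)v_\mu$ has degree $\langle\mu,\alpha^\vee\rangle$ and leading coefficient $v_\mu$. Hence $\lc_a$ retains exactly those $v_\mu$ for which $\langle\mu,\alpha^\vee\rangle$ is maximal. After doing this for all simple roots a single weight remains, because $L$ is semisimple.

We have found an elementary path $w_*$ such that all $\lc_{w_*}(v)$ are eigenvectors of $B$. These are fixed by $\exp(t\xi)$. By \eqref{eqcompose}, the path $w(t)=\exp(t\xi)\,w_*(t^k)\,w_*(0)^{-1}$ with large $k\geq2$ has all the required properties.
\end{proof}

It is important that one path serves all vectors $v$. This makes the next statement uniform in families. The parameter space $\Sigma$ may be any affine variety, possibly reducible.

\begin{proposition}
\label{proppush}
Let a characterless group $G$ act on an affine variety $X$ so that all orbits of a Borel subgroup have dimension $>d$. Let $h_\tau\colon Z\to X$, $\tau\in\Sigma$, be an algebraic family of morphisms, and let $\xi\in\fg$ be nilpotent. Then there is an elementary path $w$ with $w(0)=1$ and $w'(0)=\xi$ such that
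\[
\CC\times\overline{h_\tau(Z)}\to X,\qquad (t,y)\mapsto w(t)y
\]
is proper for every $\tau\in\Sigma$.
\end{proposition}

\begin{proof}
Embed $X$ as a closed $G$-stable subvariety of a $G$-module $A$. The coordinates of all $h_\tau$ lie in one finite-dimensional subspace of $R$. So the varieties $Y=\overline{h_\tau(Z)}$ are closures of linear images of one fixed variety, and their degrees are bounded. The Chow forms of their closures $\overline Y\subset\PP(A\oplus\CC)$ therefore lie in one finite-dimensional $G$-module $F$, a direct sum over the possible dimensions and degrees. Choose a Borel subgroup $B$ with $\xi\in\mathrm{Lie}\,B$, and let $w$ be given by Lemma~\ref{lemborel}.

The Chow variety and its incidence relation are closed \cite[Chapter~4]{GKZ}. As $t\to\infty$, the cycles $w(t)\overline Y$ thus converge to a $B$-invariant cycle of dimension $\leq d$. Its support cannot meet $X$, since it would contain a $B$-orbit in $X$. On the other hand, if $t_i\to\infty$ and $y_i\in Y$, then every limit point of $w(t_i)y_i$ lies in this support. Hence $w(t_i)y_i$ can be bounded only if $t_i$ is bounded, and then $y_i$ is bounded as well.
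\end{proof}

\begin{cor}
\label{corword}
Let $G$ be characterless of dimension $n\geq2$ with $\ED(Z)\leq n$. Let $h_\tau\colon Z\to G$, $\tau\in\Sigma$, be an algebraic family, and let $M$ and $P$ be as in Proposition~\ref{propmobile}. There are elementary paths $w_1,\dots,w_M$ such that the words $W_l(p)=w_1(p_1)\cdots w_l(p_l)$, $0\leq l\leq M$, satisfy the following for every $\tau$.
\begin{enumerate}
\item If $h_\tau$ is proper, then $h_\tau W_l(p)$ is proper for all $l$ and all $p\in P$.
\item The morphism $h_\tau W_M(p)$ is a closed embedding for general $p\in P$.
\end{enumerate}
\end{cor}

\begin{proof}
A Borel subgroup has dimension $\geq n/2>d$ and acts freely on $G$. So Proposition~\ref{proppush} applies to the action $g\cdot x=xg^{-1}$. Fix nilpotent elements $\xi_1,\dots,\xi_M$ forming $n$ consecutive bases of $\fg$. Suppose that $w_1,\dots,w_{l-1}$ have been chosen. Apply the proposition to $-\xi_l$ and to the family $h_\tau W_{l-1}(p)$ parametrized by $\Sigma\times P$. Let $w_l$ be the inverse of the resulting path.

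If $h_\tau W_l(p)$ is bounded along a sequence in $Z$, then so are $p_l$ and $h_\tau W_{l-1}(p)$. By induction $h_\tau$ and $p_1,\dots,p_l$ are bounded along it. This proves (1). For general $p$ the map $p\colon Z\to\CC^M$ is finite by Noether normalization, so $h_\tau W_M(p)$ is proper. It is an injective immersion for general $p$ by Proposition~\ref{propmobile}(2) and Lemma~\ref{lemgp}.
\end{proof}

\bigskip

For the rest of this section let $G$ be semisimple, with $N=(\dim G-\rank G)/2$ positive roots. Here we need similar statements for one-parameter subgroups in place of paths.

Fix a principal homomorphism $\sigma_0\colon\SL_2\to G$. Let $e_0$ be the regular nilpotent element with $\exp(te_0)=\sigma_0\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. The cocharacter $\lambda(\tau)=\sigma_0(\mathrm{diag}(\tau,\tau^{-1}))$ is regular. Hence
\[
U:=\{u\in G\,:\,\lim_{\tau\to0}\lambda(\tau)^{-1}u\lambda(\tau)=1\}
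\]
is a maximal unipotent subgroup, and the solvable group $D:=U\lambda(\CC^*)$ has dimension $N+1$.

\begin{lemma}
\label{lemgeneric}
Let $G$ act on an affine variety $X$. Let $Y\subset X$ be a closed subvariety such that all $D$-orbits in $X$ have dimension $>\dim Y$. Then a general $g\in G$ has the following property. If $a_i\in\SL_2$ have bounded first columns, $y_i\in Y$, and $\sigma_0(a_i)gy_i$ is bounded, then $a_i$ is bounded.
\end{lemma}

\begin{proof}
Let $\mathcal Y\subset G\times\CC\times X$ be the closure of the set of points $(g,\tau,\lambda(\tau)gy)$ with $\tau\neq0$ and $y\in Y$. Then $\mathcal Y_0=\mathcal Y\cap\{\tau=0\}$ has dimension at most $\dim G+\dim Y$. For $u\in U$ and $c\in\CC^*$, the maps
\[
(g,\tau,x)\mapsto(\lambda(\tau)^{-1}u\lambda(\tau)g,\tau,ux),\qquad (g,\tau,x)\mapsto(g,c\tau,\lambda(c)x)
\]
are regular also at $\tau=0$, and they preserve $\mathcal Y$. So the fibres of $\mathcal Y_0\to G$ are $D$-stable. The non-empty ones have dimension $>\dim Y$, and hence $\mathcal Y_0$ does not dominate $G$. Let $g$ lie outside its image.

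Suppose that $a_i\to\infty$ along a subsequence. By the Iwasawa decomposition,
\[
a_i=b_i\begin{pmatrix}\tau_i&0\\0&\tau_i^{-1}\end{pmatrix}\begin{pmatrix}1&0\\c_i&1\end{pmatrix},\qquad b_i\in\mathrm{SU}(2),\quad\tau_i>0.
\]
The second column has norm $1/\tau_i\to\infty$. The first is bounded and has norm at least $|c_i|/\tau_i$. So $\tau_i\to0$ and $c_i\to0$. Thus there are $g_i\to g$ such that $\lambda(\tau_i)g_iy_i$ is bounded. A limit point $x$ gives $(g,0,x)\in\mathcal Y_0$, a contradiction.
\end{proof}

Let $e$ be either $e_0$ or a root vector. Let $\Gamma\subset G$ be the image of $\sigma_0$ or of the root homomorphism $\SL_2\to G$, respectively. Since $\Gamma$ is reductive, $G/\Gamma$ is affine. So some $G$-module contains a vector $v'$ with closed orbit and stabilizer $\Gamma$. Since $U_e$ is unipotent, some $G$-module contains a vector $v''$ with stabilizer $U_e$. We put
\[
v_e:=(v',e,v''),
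\]
where $e$ is taken in the adjoint module. The stabilizer of $v_e$ is $U_e$, so the orbit $Gv_e$ has dimension $\dim G-1$. For $g\in G$ we write
\[
e(g):=\Ad(g^{-1})e_0,\qquad\rho_g(x):=xg^{-1}v_{e_0}.
\]
The morphism $\rho_g$ on $G$ is invariant under right multiplication by $U_{e(g)}$.

\begin{proposition}\hfill
\label{propregular}
\begin{enumerate}
\item Let $Y\subset G$ be a closed subvariety with $\dim Y\leq N$. Then $\rho_g|_Y$ is proper for general $g$.
\item Let $e$ be a root vector, $X=\overline{Gv_e}$, and $Y\subset X$ a closed subvariety with $\dim Y\leq N-1$. If $G$ has type $A_1$ or $A_2$, assume that $\dim Y\leq N-2$. Then for general $g$ the map $\CC\times Y\to X$, $(t,y)\mapsto\exp(te(g))y$, is proper.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The $D$-orbits for left translation on $G$ have dimension $N+1$. Let $g$ be as in Lemma~\ref{lemgeneric} for $Y^{-1}$. Suppose that $y_i\in Y$ and that $\rho_g(y_i)$ is bounded. Since $Gv'\cong G/\Gamma$ is closed, we can write $y_ig^{-1}=k_i\sigma_0(a_i)$ with $k_i$ bounded in $G$. Then $\Ad(\sigma_0(a_i))e_0$ is bounded, which means that the first columns of $a_i$ are bounded. Moreover $\sigma_0(a_i)gy_i^{-1}=k_i^{-1}$ is bounded. By the lemma $a_i$ is bounded, and hence so is $y_i$.

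(2) The first component of every point of $X$ lies in the closed orbit $Gv'$. So its stabilizer in $D$ is a solvable subgroup of a conjugate of $\Gamma$, and has dimension at most $2$. If the dimension is $2$, then the stabilizer contains a conjugate of the coroot torus $\alpha^\vee(\CC^*)$, where $\alpha$ is the root of $e$. This torus is then conjugate to $\lambda(\CC^*)$, so $\alpha^\vee$ is regular and no root is orthogonal to $\alpha$. That happens only in types $A_1$ and $A_2$.

Thus all $D$-orbits in $X$ have dimension $\geq N$, or $\geq N-1$ in these two types. Apply Lemma~\ref{lemgeneric} with $a_i=\left(\begin{smallmatrix}1&t_i\\0&1\end{smallmatrix}\right)$, noting that $\exp(t_ie(g))=g^{-1}\sigma_0(a_i)g$.
\end{proof}

\section{Equivalence of embeddings}
\label{secequiv}

Two embeddings that differ by an element of $E_G(R)$ are joined by a chain of left multiplications by elements $\exp(a\xi)$. The intermediate morphisms need not be embeddings, so Lemma~\ref{lemshear} does not apply to them. We will multiply the whole chain on the right by a single word. This repairs all its terms at once and leaves the steps of the chain unchanged.

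\begin{theorem}
\label{thmmain}
Let $G$ be a characterless group and $Z$ an affine variety with $\ED(Z)<\dim G$. If $G$ is semisimple, assume moreover that
\[
2\dim Z+2\leq\dim G-\rank G,
\]
and that $\dim Z\neq2$ if $G$ has type $A_2$. Let $f_0,f_1\colon Z\to G$ be closed embeddings with $f_1\in E_G(\CC[Z])\cdot f_0$. Then $f_1=\varphi\circ f_0$ for some $\varphi\in\SAut(G)$.
\end{theorem}

\begin{proof}
If $Z$ is a point, a translation will do. So let $d\geq1$, and let $(\psi_s)_{s\in S}$ be as in Proposition~\ref{propmobile}(1).

\smallskip
\emph{Case 1: $G$ is not semisimple.}
Then $G=H\times\CC$, where $H$ is characterless and $\ED(Z)\leq\dim H$. For every elementary path $c$ in $H$, the maps
\begin{equation}
\label{eqtwist}
(y,t)\mapsto(c(t)y,t),\qquad(y,t)\mapsto(yc(t),t)
\end{equation}
are compositions of shears, so they lie in $\SAut(G)$. If $g\colon Z\to H$ is a closed embedding, then $(g,a)\sim(g,b)$ for all $a,b\in R$ by Lemma~\ref{lemshear}. Combining these two facts, we obtain:

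\begin{itemize}
\item[$(*)$] Let $g,g'\colon Z\to H$ be closed embeddings with $g'=c(q)g$ or $g'=gc(q)$, where $c$ is an elementary path and $q\in R$. Then $(g,a)\sim(g,q)\sim(g',q)\sim(g',b)$ for all $a,b\in R$.
\end{itemize}

Write $\psi_s\circ f_i=(y_{i,s},t_{i,s})$ for $i=0,1$. A Borel subgroup of $H$ has dimension $>d$. So we can apply Proposition~\ref{proppush} to the left translation action on $H$ and the family of all $y_{i,s}$. Let $w_0$ be the resulting path, and put
\[
g_{i,s}:=w_0(t_{i,s})\,y_{i,s}\colon Z\to H.
\]
By \eqref{eqtwist} we have $f_i\sim(g_{i,s},t_{i,s})$. If $g_{i,s}$ is bounded along a sequence, then so are $y_{i,s}$ and $t_{i,s}$. Hence every $g_{i,s}$ is proper.

As morphisms on $S\times Z$, the families $g_{1,s}$ and $g_{0,s}$ differ on the left by an element of $E_H(\CC[S\times Z])$. So there are algebraic families
\[
h_{0,s}=g_{0,s},\quad h_{1,s},\quad\dots,\quad h_{k,s}=g_{1,s},\qquad h_{j,s}=\exp(a_{j,s}\eta_j)\,h_{j-1,s},
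\]
with $\eta_j$ nilpotent and $a_{j,s}\in R$. Apply Corollary~\ref{corword} to $H$ and the family of all $h_{j,s}$, and let $W_l(p)$ be the resulting words. We claim that for general $(s,p)$ all terms of the chain
\begin{equation}
\label{eqchain}
\begin{gathered}
g_{0,s},\ g_{0,s}W_1(p),\ \dots,\ g_{0,s}W_M(p),\\
h_{1,s}W_M(p),\ \dots,\ h_{k-1,s}W_M(p),\\
g_{1,s}W_M(p),\ \dots,\ g_{1,s}W_1(p),\ g_{1,s}
\end{gathered}
\end{equation}
are closed embeddings into $H$. For the middle row this holds for every $s$ and general $p$ by Corollary~\ref{corword}(2). The terms of the other two rows are proper by Corollary~\ref{corword}(1). They are injective immersions for every $p$ and general $s$, by Lemma~\ref{lemgp} applied to the mobile family $\psi_s\circ f_i$ and to
\[
\Psi\colon Z\times G\to H,\qquad\Psi(z,(y,t))=w_0(t)\,y\,W_l(p)(z).
\]
This proves the claim. Consecutive terms of \eqref{eqchain} are related as in $(*)$. Therefore $f_0\sim(g_{0,s},t_{0,s})\sim(g_{1,s},t_{1,s})\sim f_1$.

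\smallskip
\emph{Case 2: $G$ is semisimple.}
The hypotheses say that $d\leq N-1$, and that $d\leq N-2$ in type $A_2$. Type $A_1$ does not occur since $d\geq1$. Let $M$ and $P$ be as in Proposition~\ref{propmobile}. For $\pi=(g_1,\dots,g_M,p)\in G^M\times P$ put
\[
W_l:=\exp(p_1e(g_1))\cdots\exp(p_le(g_l))\in E_G(R),\qquad 0\leq l\leq M.
\]

\emph{Claim A. For every closed embedding $f\colon Z\to G$ there is $s\in S$ such that $f\sim(\psi_s\circ f)W_M$ for general $\pi$.}

We show by induction on $l\geq1$ that $\rho_{g_l}\circ\big((\psi_s\circ f)W_{l-1}\big)$ is a closed embedding for general $(s,\pi)$. It is an injective immersion for every $\pi$ and general $s$. This follows from Lemma~\ref{lemgp} with $\Psi(z,x)=\rho_{g_l}(xW_{l-1}(z))$, whose target $Gv_{e_0}$ has dimension $\dim G-1\geq\ED(Z)$. By the induction hypothesis and Lemma~\ref{lemshear}, the morphism $(\psi_s\circ f)W_{l-1}$ is a closed embedding for general $(s,\pi)$. It does not depend on $g_l$. So its composition with $\rho_{g_l}$ is proper for general $g_l$ by Proposition~\ref{propregular}(1). This completes the induction. Lemma~\ref{lemshear} now gives
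\[
f\sim\psi_s\circ f\sim(\psi_s\circ f)W_1\sim\dots\sim(\psi_s\circ f)W_M
\]
for general $(s,\pi)$, and Claim A follows.

\smallskip
\emph{Claim B. Let $h\colon Z\to G$ be any morphism, $e$ a root vector and $a\in R$. For general $\pi$, the morphisms $hW_M$ and $\exp(ae)hW_M$ are equivalent closed embeddings.}

The map $\rho(x)=x^{-1}v_e$ is invariant under left multiplication by $U_e$. By Lemma~\ref{lemshear} it suffices to show that $\rho\circ(hW_M)$ is a closed embedding for general $\pi$. The regular nilpotent orbit spans $\fg$, so for general $g_1,\dots,g_M$ the elements $e(g_l)$ form $\dim G$ consecutive bases. Then $\rho\circ(hW_M)$ is an injective immersion for general $p$, by Proposition~\ref{propmobile}(2) and Lemma~\ref{lemgp}.

For properness, fix a general $p$, so that $p\colon Z\to\CC^M$ is finite. The morphisms $y_l=\rho\circ(hW_l)\colon Z\to\overline{Gv_e}$ satisfy
\[
y_l=\exp(-p_le(g_l))\,y_{l-1}.
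\]
Choose $g_1,\dots,g_M$ successively, with $g_l$ general in the sense of Proposition~\ref{propregular}(2) for $Y=\overline{y_{l-1}(Z)}$. If $y_l$ is bounded along a sequence, then so are $p_l$ and $y_{l-1}$. Hence $y_M$ is bounded only along sequences on which $p$ is bounded, and $y_M$ is proper. This proves Claim B.

\smallskip
Choose $s_0$ and $s_1$ for $f_0$ and $f_1$ by Claim A. The embeddings $\psi_{s_i}\circ f_i$ still differ on the left by an element of $E_G(R)$. So there are morphisms
\[
h_0=\psi_{s_0}\circ f_0,\quad h_1,\quad\dots,\quad h_k=\psi_{s_1}\circ f_1
\]
with $h_j=\exp(a_j\eta_j)h_{j-1}$, where $a_j\in R$ and the $\eta_j$ are root vectors. They do not depend on $\pi$. For general $\pi$, Claims A and B give
\[
f_0\sim h_0W_M\sim h_1W_M\sim\dots\sim h_kW_M\sim f_1.\qedhere
\]
\end{proof}

For smooth $Z$ the elementary subgroup has a geometric meaning.

\begin{definition}
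Two morphisms $Z\to X$ are \emph{homotopic} if they are joined by a finite chain of morphisms $Z\times\CC\to X$. We write $[Z,X]$ for the set of homotopy classes.
\end{definition}

\begin{theorem}[Stavrova \cite{Stv}]
\label{thmstav}
Let $L$ be a complex semisimple group without simple factors of rank one, and let $A$ be a regular $\CC$-algebra. Then $E_L(A)$ is normal in $L(A)$, and the natural map $L(A)/E_L(A)\to L(A[t])/E_L(A[t])$ is bijective.
\end{theorem}

\begin{cor}
\label{corclass}
Let $G$ and $Z$ be as in Theorem~\ref{thmmain}. Assume that $Z$ is smooth and that the semisimple quotient $L$ of $G$ has no simple factor of rank one. Then the natural maps
\[
\{\text{closed embeddings }Z\to G\}/\SAut(G)\to[Z,G]\to L(R)/E_L(R)
\]
are well defined and bijective.
\end{cor}

\begin{proof}
Scaling the coefficients shows that an element of $E_G(R)$ is homotopic to the constant $1$. Conversely, if $F\in L(R[t])$, then $F(t)F(0)^{-1}\in E_L(R[t])$ by Theorem~\ref{thmstav}, and so $F(1)\in E_L(R)F(0)$. Thus the second map is well defined and bijective. The first map is well defined because special automorphisms are homotopic to the identity. It is injective by Theorem~\ref{thmmain}. It is surjective by Corollary~\ref{corword}(2), since $hW_M(p)$ is homotopic to $h$.
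\end{proof}

\begin{example}\hfill
\begin{enumerate}
\item The set $[\CC^k,G]$ is a point. So all closed embeddings of $\CC^k$ into $\SL_m$, $m\geq4$, are equivalent for $k<m(m-1)/2$. The same holds in $\mathrm{Sp}_{2m}$, $m\geq2$, for $k<m^2$, and in $E_8$ for $k<120$.
\item Let $Z$ be smooth with $d\geq1$, and let $m\geq d+2$. By the stability theorem of Bass and Vaserstein, the closed embeddings of $Z$ into $\SL_m$ are classified up to equivalence by $SK_1(\CC[Z])$.
\item For $G=\CC^n$, Theorem~\ref{thmmain} is the theorem of Kaliman, Nori and Srinivas. For $Z=\CC$ we have $G(R)=E_G(R)$, and we recover the theorem of Feller and van Santen for characterless groups of dimension $\geq4$.
\end{enumerate}
\end{example}

\begin{remark}
Corollary~\ref{corclass} fails for every $d\geq\frac12\dim G$, because some smooth affine $d$-fold has no closed embedding into $G$ \cite[Corollary~4.4]{FvS23}. In the class of non-semisimple groups, the hypothesis $\ED(Z)<\dim G$ cannot be weakened to $\ED(Z)\leq\dim G$: non-rational smooth affine curves have inequivalent embeddings into $\CC^3$ \cite{ZC}.

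For semisimple $G$ we do not know whether the term $\rank G$ and the exception in type $A_2$ can be removed. By Case~1, they disappear when $G$ is replaced by $G\times\CC$.
\end{remark}

\section{Example: inequivalent lines in a flexible variety}
\label{secexample}

We now show that Theorem~\ref{thmmain} and Corollary~\ref{corclass} do not carry over to flexible targets, however large the codimension. The obstruction is the class of a line in the Chow group of $1$-cycles. It comes from zero-cycles, which are also the source of the inequivalent embeddings into affine space in \cite{ZC}.

Let $n\geq3$ and $f(x)=x_1^n+\dots+x_{n-1}^n-1$. Consider
\[
C:=\{f=0\}\subset\CC^{n-1},\qquad X_n:=\{(x,u,v)\in\CC^{n+1}\,:\,uv=f(x)\}.
\]
Both are smooth. The $n$-dimensional variety $X_n$ is a suspension over $\CC^{n-1}$, and is therefore flexible \cite[Theorem~0.2]{AKZ}. It contains the closed lines
\[
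\ell:=\{u=1,\ x_2=\dots=x_{n-1}=0\},\qquad\ell_p:=\{u=0,\ x=p\},\quad p\in C,
\]
each isomorphic to $\CC$.

\begin{lemma}
\label{lemmumford}
There is a point $p\in C$ whose class in $\CH_0(C)$ is non-zero.
\end{lemma}

\begin{proof}
The closure $\overline C\subset\PP^{n-1}$ is a smooth hypersurface of degree $n$, so it carries a non-zero regular form of degree $n-2$. If $\CH_0(C)=0$, then $\CH_0(\overline C)$ is supported on $\overline C\setminus C$, which has dimension $n-3$. By the theorem of Mumford and Roitman \cite[Theorem~10.17]{Voi}, all regular forms of degree $>n-3$ on $\overline C$ then vanish. This is a contradiction.
\end{proof}

\begin{theorem}
\label{thmlines}
For every $n\geq3$ and every $p$ as in Lemma~\ref{lemmumford}, no automorphism of the smooth flexible affine variety $X_n$ maps $\ell$ onto $\ell_p$.
\end{theorem}

\begin{proof}
Automorphisms act on $\CH_1(X_n)$ by group automorphisms. So it suffices to show that $[\ell]=0$ and $[\ell_p]\neq0$. The line $\ell$ lies in the closed subvariety $\{u=1\}\cong\CC^{n-1}$, and $\CH_1(\CC^{n-1})=0$ because $n\geq3$. Hence $[\ell]=0$.

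The blow-up of $\CC^{n-1}\times\CC$ along $C\times\{0\}$ is
\[
\widetilde X=\{(x,u,[a:b])\in\CC^{n-1}\times\CC\times\PP^1\,:\,ub=f(x)a\}.
\]
Its open subset $\{a\neq0\}$ is $X_n$, with $v=b/a$. The complement $\{a=0\}$ is isomorphic to $\CC^{n-1}$. By the localization sequence \cite[Proposition~1.8]{Ful}, the restriction $\CH_1(\widetilde X)\to\CH_1(X_n)$ is an isomorphism. It sends the class of the fibre $F_p\cong\PP^1$ over $(p,0)$ to $[\ell_p]$.

Let $E\cong C\times\PP^1$ be the exceptional divisor. Intersection with $E$ \cite[Section~2.6]{Ful}, followed by proper push-forward, gives a homomorphism
\[
\CH_1(\widetilde X)\to\CH_0(E)\to\CH_0(C).
\]
Since $\mathcal O(E)$ has degree $-1$ on $F_p$, this homomorphism sends $[F_p]$ to $-[p]\neq0$. Hence $[\ell_p]\neq0$.
\end{proof}

\begin{remark}
The two embeddings of $\CC$ are homotopic, since each is homotopic to a constant and $\SAut(X_n)$ is transitive. For every $k\geq1$, homotopy invariance of Chow groups shows in the same way that no automorphism of the flexible variety $X_n\times\CC^{k-1}$ maps $\ell\times\CC^{k-1}$ onto $\ell_p\times\CC^{k-1}$. Thus no bound on the codimension guarantees that $\CC^k$ embeds uniquely into flexible varieties.
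\end{remark}

\end{document}
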